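\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\newtheorem{ex}[teo]{Example}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\orb}{orb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\Phi}

\begin{document}
\title{Positive Lipschitz separating flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a flow on a compact metric space either consists of finitely many compact orbits or has two different orbits that stay arbitrarily close in the future, up to a change of time with speed arbitrarily close to one. We show that this is sharp, and we extend the finiteness theorem for positive expansive flows to actions of $\R^k$.
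\end{abstract}

\section*{Introduction}

A homeomorphism of a compact metric space $X$ is \emph{positive expansive} if there is $\delta>0$ such that any two distinct points are more than $\delta$ apart at some nonnegative time. By a theorem of Schwartzman this forces $X$ to be finite, see \cite{CK}. A.~Artigue \cite[Theorems 4.2 and 5.2]{Ar} proved that a positive expansive flow consists of finitely many periodic orbits and singular points. His hypothesis is that two trajectories that stay close for $t\geq0$, after an arbitrary increasing change of time, start in a common small orbit segment.

We reach the same conclusion from a hypothesis that is weaker in two ways. The two points only have to lie in the same orbit, however far apart in time, and this is required only for changes of time with speed close to one. Equivalently (Theorem \ref{main}), if a flow $\phi$ is not a finite union of compact orbits, then for every $\delta>0$ there are points $x,y$ \emph{in different orbits} and a map $h\colon\R\to\R$ with $h(0)=0$ such that
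\[
\dist(\phi_tx,\phi_{h(t)}y)\leq\delta\quad(t\geq0),\qquad
1-\delta\leq\frac{h(t)-h(u)}{t-u}\leq1+\delta\quad(t\neq u).
\]
Singular points are allowed. The examples of Section \ref{secex} show that $|h(t)-t|$ cannot be required to be sublinear, that one cannot ask for three orbits, and that $x$ cannot be chosen independently of $\delta$. If there are no singular points and $\dim X>1$, we obtain uncountably many orbits instead of two (Theorem \ref{dim}). We also prove a finiteness theorem for actions of $\R^k$, in which positive time is replaced by the half-spaces whose normals lie in a closed hemisphere (Theorem \ref{rank}). For $k\geq2$ we only rule out that $y$ lies in a bounded piece of the orbit of $x$. We do not know whether different orbits can always be obtained in that case.

The proof does not use the theorems of \cite{Ar}, although it borrows from there the idea of establishing stability in the past first. Suppose that no two different points of a cross section stay close in the future. Then past holonomy contracts the section (Lemma \ref{stable}). As holonomy cannot destroy the mass of an invariant measure, minimal sets are compact orbits, and finiteness follows (Proposition \ref{finite}).

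The new difficulty is that an orbit could follow \emph{itself} in the future. For a homeomorphism the time lag would be constant, but for a flow it may be unbounded, and the orbit is then a spiral with longer and longer turns. We use the successive turns of the spiral to build a fine chain inside a local stable set. If the chain always stays small, the minimal set is a single orbit. Otherwise a limit of such chains is a stable continuum, which meets uncountably many orbits (Lemma \ref{spiral}).

Separating flows, and flows that are positive expansive without changes of time, are studied in \cite{Kin}; the latter need not be trivial. The theorem of \cite{Ar} was extended to semiflows in \cite{HJ}, again under an expansiveness hypothesis. For actions of $\Z^k$, nonexpansive half-spaces were found by Boyle and Lind \cite{BL}, and their normals were located in any closed hemisphere by Donoso, Maass and Petite \cite{DMP}; see also \cite{BDP}. The moving ball in Lemma \ref{stable} is adapted from these works. Applied directly to $\R^k$, their conclusion is met by two nearby points of one orbit. For $\R^k$, see \cite{BO} on tiling spaces of finite local complexity and \cite{JR} on directional expansiveness. Continuous families of cross sections go back to Whitney \cite{Wh}, and nearly isometric changes of time were used by Thomas \cite{Th}. Theorem \ref{dim} rests on the entropy theorems of \cite{ACP} and \cite{BHR}.

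\section{Cross sections}\label{secsec}

This section constructs cross sections and their holonomy. Let $\phi$ be a continuous action of $\R^k$ on a compact metric space $(X,\dist)$; a flow is the case $k=1$. We write $\orb(x)$ for the orbit of $x$ and $\phi_AY=\{\phi_ty:t\in A,\ y\in Y\}$. The action on pairs of points is the diagonal one. The closed Euclidean ball of center $t$ and radius $R$ is $B(t,R)$, and $B_R=B(0,R)$.

\begin{df}
A nonempty compact invariant set $K$ is \emph{regular} if there are a linear subspace $V\subset\R^k$ and $a\in(0,1/2]$ such that, for every $y\in K$, we have $\phi_ty=y$ for $t\in V^\perp$, and $\phi_ty\neq y$ for $t\in V$ with $0<|t|\leq3a$.
\end{df}

Every minimal set is regular. Indeed, all its points have the same stabilizer, and a closed subgroup of $\R^k$ is the sum of a subspace $V^\perp$ and a discrete subgroup of $V$. For a flow without singular points, $X$ itself is regular with $V=\R$, because orbits with periods tending to $0$ would accumulate on a singular point. Fix a regular set $K$.

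\begin{lemma}\label{section}
There are $r_0>0$ and a continuous map $s\colon D\to V$, where $D=\{(x,y)\in X\times K:\dist(x,y)\leq r_0\}$, such that $s(y,y)=0$ for $y\in K$ and
\[
s(x,\phi_uy)=s(x,y)-u
\]
whenever $u\in V\cap B_a$ and both pairs are in $D$.
\end{lemma}

\begin{proof}
If $V=\{0\}$ take $s=0$. Otherwise let $c>0$ be the minimum of $\dist(y,\phi_ty)$ for $y\in K$ and $t\in V$ with $a\leq|t|\leq3a$, and let $r_0=c/3$. For $(x,y)\in D$ the function
\[
w(t)=\max\{0,\ c/2-\dist(x,\phi_ty)\},\qquad t\in V,
\]
is positive at $0$ and vanishes for $a\leq|t|\leq3a$. Let $m(x,y)$ be the barycenter of $w(t)\,dt$ on $V\cap B_{2a}$. It is continuous on $D$. The point $m(x,\phi_uy)+u$ is the barycenter of $w(t)\,dt$ on $V\cap B(u,2a)$. It equals $m(x,y)$ because $B_a\subset B(u,2a)\subset B_{3a}$. Extend $y\mapsto m(y,y)$ from $K$ to a continuous map $m_0\colon X\to V$ and put $s(x,y)=m(x,y)-m_0(x)$.
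\end{proof}

Let $Z=\{z\in D:s(z)=0\}$, a compact set. For $z=(x,y)$ write $\rho(z)=\dist(x,y)$, and call $z$ \emph{diagonal} if $x=y$. The cross sections and the projections onto them are
\[
\Sigma_r(x)=\{y\in K:(x,y)\in Z,\ \dist(x,y)\leq r\},\qquad P_xy=\phi_{s(x,y)}y.
\]
By Lemma \ref{section},
\begin{equation}\label{gap}
\text{if $y,\phi_ty\in\Sigma_{r_0}(x)$ and $t\in V$, then $t=0$ or $|t|>a$.}
\end{equation}
Both $s(x,y)$ and $\dist(x,P_xy)$ tend to $0$ uniformly with $\dist(x,y)$. So we can fix $r_1\in(0,r_0]$ such that $\dist(x,y)\leq r_1$, $y\in K$, implies $|s(x,y)|\leq a/5$ and $P_xy\in\Sigma_{r_0}(x)$. Fix also $r_2\in(0,r_1]$ such that $\rho(z)\leq r_2$ implies $\rho(\phi_uz)\leq r_1$ for $|u|\leq1$.

\begin{df}
Let $r\leq r_0$ and let $J\subset\R^k$ be a convex set containing $0$. A pair $z=(x,y)\in Z$ is \emph{$r$-close on $J$} if there is a continuous map $\sigma\colon J\to V$, the \emph{drift}, with $\sigma(0)=0$ and such that
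\[
\psi_tz:=(\phi_tx,\phi_{t+\sigma(t)}y)\in Z\quad\text{and}\quad\rho(\psi_tz)\leq r\qquad\text{for all }t\in J.
\]
\end{df}

The drift is unique, by \eqref{gap} and connectedness. For $t\in J$ the pair $\psi_tz$ is $r$-close on $J-t$, and $\psi_u\psi_tz=\psi_{t+u}z$. In particular $\psi_t$ is injective. Diagonal pairs have zero drift, so $\psi_tz$ is diagonal if and only if $z$ is.

\begin{lemma}\label{extend}
If $r\leq r_2$ and $z$ is $r$-close on a closed convex set $J$, then $z$ is $r_0$-close on $J+B_1$, and
\begin{equation}\label{cocycle}
\sigma(t+u)=\sigma(t)+s(\phi_u\psi_tz)\qquad(t\in J,\ |u|\leq1).
\end{equation}
\end{lemma}

\begin{proof}
Write each point of $J+B_1$ as $t+u$, where $t$ is its nearest point in $J$, and define $\sigma(t+u)$ by \eqref{cocycle}. This is a continuous extension of $\sigma$, and it is a drift by the choice of $r_1$ and $r_2$. For any $t\in J$, the map $u\mapsto s(\phi_u\psi_tz)$ is a drift of $\psi_tz$ on $B_1$. So \eqref{cocycle} holds in general by uniqueness.
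\end{proof}

\begin{lemma}\label{limit}
Let $r\leq r_2$, and let $J_n,J$ be closed convex sets containing $0$ such that the distance from $t$ to $J_n$ tends to $0$ for every $t\in J$. If $z_n\to z$ and $z_n$ is $r$-close on $J_n$, then $z$ is $r$-close on $J$. If $J_n=J$, the drifts of $z_n$ converge to that of $z$.
\end{lemma}

\begin{proof}
Let $\sigma_n$ be the drift of $z_n$ and $\pi_n$ the nearest point projection onto $J_n$. As $u\to0$, $s(\phi_uz')\to0$ uniformly for $z'\in Z$ with $\rho(z')\leq r_2$. By \eqref{cocycle} the maps $\sigma_n\circ\pi_n$ are equicontinuous, and they vanish at $0$. By the Arzel\`a--Ascoli theorem they have locally uniform limit points. Since $\pi_nt\to t$ for $t\in J$, each limit point is a drift for $z$ on $J$, with $\rho(\psi_tz)\leq r$. Uniqueness gives the last assertion.
\end{proof}

\section{Separating flows}

We now define the hypothesis of the main theorem and relate it to close pairs. For a unit vector $v$ let $H_v=\{t\in\R^k:\langle t,v\rangle\geq0\}$. For $\delta\in(0,1)$, a \emph{$\delta$-clock} is a map $h\colon\R^k\to\R^k$ such that $h(0)=0$ and $h-\mathrm{id}$ is $\delta$-Lipschitz. Let $S^v_\delta(x)$ be the set of points $y\in X$ for which there is a $\delta$-clock $h$ with
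\[
\dist(\phi_tx,\phi_{h(t)}y)\leq\delta\quad\text{for all }t\in H_v.
\]
For flows we write $S_\delta=S_\delta^1$, so that $H_v=[0,\infty)$.

\begin{df}\label{defsep}
A flow is \emph{positive Lipschitz separating} if there is $\delta\in(0,1)$ such that $S_\delta(x)\subset\orb(x)$ for all $x\in X$.
\end{df}

For $k=1$ a $\delta$-clock is an increasing homeomorphism. Hence a flow that is positive expansive, according to either of the definitions in \cite{Ar}, is positive Lipschitz separating.

\begin{lemma}\label{clock}
Let $K$ be regular. Given $\delta$ and $v$, there is $r\in(0,r_2]$ such that $y\in S^v_\delta(x)$ whenever $(x,y)$ is $r$-close on $H_v$.
\end{lemma}

\begin{proof}
Let $\eta$ be the supremum of $|s(\phi_uz)|$ for $|u|\leq1$ and $z\in Z$ with $\rho(z)\leq r$. It tends to $0$ with $r$. By \eqref{cocycle}, the drift of an $r$-close pair on $H_v$ satisfies $|\sigma(t+u)-\sigma(t)|\leq\eta$ for $t\in H_v$ and $u\in H_v\cap B_1$. Fix a smooth function $b\geq0$ of integral $1$, supported in the interior of $H_v\cap B_1$, and put
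\[
\tilde\sigma(t)=\int\bigl(\sigma(t+u)-\sigma(u)\bigr)b(u)\,du,\qquad t\in H_v.
\]
Then $\tilde\sigma(0)=0$ and $|\tilde\sigma-\sigma|\leq2\eta$. Moreover
\[
\partial_i\tilde\sigma(t)=-\int\bigl(\sigma(t+u)-\sigma(t)\bigr)\partial_ib(u)\,du,
\]
so $\tilde\sigma$ is Lipschitz with constant $\eta\int|\nabla b|$. Let $\pi$ be the nearest point projection onto $H_v$. If $r$ is small, then $h=\mathrm{id}+\tilde\sigma\circ\pi$ is a $\delta$-clock and $\dist(\phi_tx,\phi_{h(t)}y)\leq\delta$ on $H_v$.
\end{proof}

\begin{lemma}\label{bounded}
Let $K$ be minimal and $L>0$. There is $r>0$ such that every $(x,y)\in Z$ with $\dist(x,y)\leq r$ and $y\in\phi_{B_L}x$ is diagonal.
\end{lemma}

\begin{proof}
Otherwise there are nondiagonal pairs $(x_n,y_n)\in Z$ with $y_n=\phi_{t_n}x_n$, $t_n\to t$ and $x_n,y_n\to p\in K$. Note that $x_n\in K$. Since $\phi_tp=p$, the map $\phi_t$ is the identity on $K$. Thus $y_n=\phi_{u_n}x_n$, where $u_n\to0$ is the orthogonal projection of $t_n-t$ onto $V$. As $x_n,y_n\in\Sigma_{r_0}(x_n)$, \eqref{gap} gives $u_n=0$ for large $n$, a contradiction.
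\end{proof}

\section{Stability}

In this section we deduce finiteness from a property of the minimal sets. Fix a unit vector $e\in\R^k$ and let $E=\{v:|v|=1,\ \langle v,e\rangle\geq0\}$. For flows we take $e=1$, so $E=\{1\}$.

\begin{df}
A regular set $K$ is \emph{transversally expansive} if for every $v\in E$ there is $r>0$ such that every pair that is $r$-close on $H_v$ is diagonal.
\end{df}

Recall that the first point of a pair may lie outside $K$. The next lemma gives uniform asymptotic stability in the direction $-e$.

\begin{lemma}\label{stable}
Let $K$ be transversally expansive. For every small $r>0$ there are $\epsilon,\beta>0$ such that each $z\in Z$ with $\rho(z)\leq\epsilon$ is $r$-close on the cone
\[
C_\beta=\bigcup_{\lambda\geq0}B(-\lambda e,\beta\lambda).
\]
Moreover $\rho(\psi_{-\lambda e}z)\to0$ as $\lambda\to+\infty$, uniformly in $z$.
\end{lemma}

\begin{proof}
Let $r\leq r_2$ be so small that only diagonal pairs are $r$-close on $H_e$. Then only diagonal pairs are $r$-close on $\R^k$. By compactness and Lemma \ref{limit},
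\begin{equation}\label{unif}
\begin{array}{l}
\text{for every $r'>0$ there is $R'$ such that}\\
\text{$\rho(z)\leq r'$ whenever $z$ is $r$-close on $B_{R'}$.}
\end{array}
\end{equation}
If $z$ is $r$-close on $H_v$ with $v\in E$, then $\psi_{R'v}z$ is $r'$-close on $H_v$ by \eqref{unif}. Taking $r'$ small we see that $z$ is diagonal. So the same $r$ works for all $v\in E$.

It follows that there are $R>0$ and $\beta\in(0,1)$ such that
\begin{equation}\label{ball}
\text{no $z$ with $\rho(z)=r$ is $r$-close on $B(Rv,R)$ if $|v|=1$, $\langle v,e\rangle\geq-\beta$.}
\end{equation}
Indeed, counterexamples with $R=n$ and $\beta=1/n$ would accumulate, by Lemma \ref{limit}, on a nondiagonal pair that is $r$-close on $H_v$ for some $v\in E$.

Applying Lemma \ref{extend} finitely many times, starting from $J=\{0\}$, we find $\epsilon>0$ such that every $z\in Z$ with $\rho(z)\leq\epsilon$ is $r/2$-close on $B_R$. Fix such a $z$ and consider the compact convex sets
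\[
J_\lambda=\bigcup_{0\leq\nu\leq\lambda}B(-\nu e,R+\beta\nu).
\]
Call $\nu\geq0$ \emph{good} if $z$ is $r$-close on $J_\nu$ and $\rho(\psi_tz)<r$ for all $t\in J_\nu$. By Lemma \ref{extend} the good values form an interval $[0,\lambda)$ with $\lambda>0$. Suppose $\lambda<\infty$. By Lemma \ref{limit}, $z$ is $r$-close on $J_\lambda$. Since $\lambda$ is not good, $\rho(\psi_tz)=r$ for some $t\in J_\lambda$, and $t\notin J_\nu$ for $\nu<\lambda$. So the function
\[
\nu\mapsto|t+\nu e|-R-\beta\nu
\]
is positive on $[0,\lambda)$ and zero at $\lambda$. Its derivative at $\lambda$ is at most $0$, which means that $v=-(t+\lambda e)/|t+\lambda e|$ satisfies $\langle v,e\rangle\geq-\beta$. Also $B(t+Rv,R)\subset B(-\lambda e,R+\beta\lambda)$. Thus $\psi_tz$ contradicts \eqref{ball}.

Hence every $\nu$ is good and $z$ is $r$-close on $C_\beta$. Finally, $\psi_{-\lambda e}z$ is $r$-close on $B_{\beta\lambda}$, so the last assertion follows from \eqref{unif}.
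\end{proof}

\begin{lemma}\label{compact}
A transversally expansive minimal set $K$ is a compact orbit.
\end{lemma}

\begin{proof}
Let $\mu$ be an invariant probability measure on $K$. It exists because $\R^k$ is abelian, and its support is $K$. Write $N=V\cap B_{a/4}$ and $N'=V\cap B_{a/2}$. Fix $x\in K$, take $\epsilon$ from Lemma \ref{stable} and let $A=\Sigma_\epsilon(x)$. Every $y\in K$ near $x$ has $P_xy\in A$. So $\phi_NA$ is a neighborhood of $x$ in $K$, and $c=\mu(\phi_NA)>0$.

Let $t=-\lambda e$, and for $y\in A$ let $\sigma_y$ be the drift of $(x,y)$. The map $F(y)=\phi_{t+\sigma_y(t)}y$ is injective. By Lemma \ref{stable} it sends $A$ into $\Sigma_{r(\lambda)}(\phi_tx)$, where $r(\lambda)\to0$ as $\lambda\to\infty$. By Lemma \ref{limit}, $\sigma_y(t)$ is continuous in $y$. Partition $A$ into finitely many Borel sets $A_i$ on which $\sigma_y(t)$ is within $a/4$ of a constant $u_i\in V$. Then
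\[
\phi_{t+u_i}(\phi_NA_i)\subset\phi_{N'}F(A_i).
\]
By \eqref{gap}, the map $(u,y)\mapsto\phi_uy$ embeds $N\times A$ in $K$, so the sets on the left are Borel. Also by \eqref{gap}, the sets on the right are pairwise disjoint. Therefore
\[
\mu\bigl(\phi_{N'}\Sigma_{r(\lambda)}(\phi_{-\lambda e}x)\bigr)\geq\sum_i\mu(\phi_NA_i)\geq c.
\]
Let $p$ be a limit point of $\phi_{-\lambda e}x$ as $\lambda\to\infty$. Every neighborhood of the compact set $Q=\phi_{N'}p$ has measure at least $c$, so $\mu(Q)\geq c$. Hence there is a finite maximal family of disjoint translates $\phi_{t_j}Q$. Every translate of $Q$ meets one of them, so $\orb(p)=\bigcup_j\phi_{B(t_j,a)}p$. This orbit is compact and therefore equals $K$.
\end{proof}

\begin{prop}\label{finite}
If every minimal set is transversally expansive, then $X$ is a finite union of compact orbits.
\end{prop}

\begin{proof}
Let $q\in X$ and let $\omega$ be the set of limit points of $\phi_{\lambda e}q$ as $\lambda\to+\infty$. The closure of $\phi_{\R^k}\omega$ contains a minimal set $K$, which is a compact orbit by Lemma \ref{compact}. Given a small $r>0$, take $\epsilon$ and $\beta$ from Lemma \ref{stable}. Using the projections $P_x$, we find an open set $U\supset K$ such that $\Sigma_\epsilon(x)\neq\emptyset$ for all $x\in U$. Then
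\begin{equation}\label{near}
\dist(\phi_tx,K)\leq r\ \ (t\in C_\beta),\qquad\lim_{\lambda\to+\infty}\dist(\phi_{-\lambda e}x,K)=0
\end{equation}
for all $x\in U$. By the choice of $K$ there are $w\in\R^k$ and $\lambda_n\to\infty$ with $\phi_{\lambda_ne+w}q\in U$. For large $n$ we have $-\lambda_ne-w\in C_\beta$, so $\dist(q,K)\leq r$. Since $r$ is arbitrary, $q\in K$.

Thus every orbit is compact, and different orbits are at positive distance. The limit in \eqref{near} now gives $U=K$. So every orbit is open, and there are finitely many.
\end{proof}

\section{Positive separation}

We prove the main theorem in this section, where $\phi$ is a flow. What remains is to exclude an orbit that follows itself. For a regular set $K$ and $r\leq r_2$ put
\[
W_r(p)=\{y\in K:(p,y)\text{ is $r$-close on }[0,\infty)\}.
\]
By Lemma \ref{limit} the set $\{(p,y):y\in W_r(p)\}$ is compact. By \eqref{gap} each orbit meets $W_r(p)$ in a countable set.

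\begin{lemma}\label{spiral}
Every minimal set $K$ of a positive Lipschitz separating flow is transversally expansive.
\end{lemma}

\begin{proof}
Take $\delta$ from Definition \ref{defsep}. By Lemma \ref{clock} we can fix $r\leq r_2$ such that $W_r(p)\subset\orb(p)$ for all $p\in X$. In particular $W_r(p)$ is countable. If $K$ is a singular point or a periodic orbit, there is $L$ with $W_r(p)\subset\phi_{B_L}p$ for all $p$, and Lemma \ref{bounded} concludes the proof.

So assume that $K$ contains no compact orbit, which gives $V=\R$, and that $K$ is not transversally expansive. For $\epsilon>0$ let $\epsilon'$ be the supremum of $\dist(P_py,P_py')$ over $p\in X$ and $y,y'\in K$ within $r_1$ of $p$ with $\dist(y,y')\leq\epsilon$. Then $\epsilon'\to0$ as $\epsilon\to0$. Let $\epsilon$ be so small that
\[
\epsilon<\min\{\delta,1/2,r/2\},\qquad\epsilon'\leq r/2,\qquad\epsilon<\min_{y\in K}\dist(y,\phi_1y).
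\]

\emph{Step 1: a spiral.} There are nondiagonal pairs that are $r'$-close on $[0,\infty)$ for arbitrarily small $r'$. By Lemmas \ref{clock} and \ref{bounded} there are $x\in K$, $y=\phi_\tau x$ with $|\tau|>1$, and an $\epsilon$-clock $h$ such that $\dist(\phi_tx,\phi_{h(t)}y)\leq\epsilon$ for $t\geq0$. Both $h$ and $h^{-1}$ are $2$-Lipschitz. Exchanging $x$ with $y$ and $h$ with $h^{-1}$ if necessary, we assume $\tau>1$. Write $x_t=\phi_tx$ and $g(t)=\tau+h(t)$. Then $g$ is $2$-Lipschitz and
\[
\dist(x_t,x_{g(t)})\leq\epsilon,\qquad g(t)>t+1\qquad(t\geq0).
\]
The second inequality holds at $0$, and $g(t)=t+1$ is excluded by the choice of $\epsilon$.

\emph{Step 2: a chain.} If $\dist(x_t,x_u)\leq r_1$, put $[u]_t=u+s(x_t,x_u)$. Then $|[u]_t-u|\leq a/5$ and $x_{[u]_t}=P_{x_t}x_u\in\Sigma_{r_0}(x_t)$. We define continuous functions $g_j\colon[0,\infty)\to[0,\infty)$, starting with $g_0(t)=t$. If
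\begin{equation}\label{small}
x_{g_j(t)}\in\Sigma_{r/2}(x_t)\quad\text{for all }t\geq0,
\end{equation}
we set
\[
g_{j+1}(t)=[g(g_j(t))]_t,
\]
and otherwise we stop. The definition makes sense because $r/2+\epsilon\leq r_1$, and it gives $g_{j+1}\geq g_j+1/2$. Since $P_{x_t}$ fixes $x_{g_j(t)}$,
\begin{equation}\label{chain}
\dist(x_{g_j(t)},x_{g_{j+1}(t)})\leq\epsilon'.
\end{equation}
So $x_{g_{j+1}(t)}\in\Sigma_r(x_t)$ for all $t\geq0$. Consequently
\begin{equation}\label{inW}
x_{g_{j+1}(t)}\in W_r(x_t)\quad\text{for all }t\geq0,
\end{equation}
with drift $u\mapsto g_{j+1}(t+u)-g_{j+1}(t)-u$.

\emph{Step 3: the construction stops.} Suppose that \eqref{small} holds for all $j$. We claim that
\begin{equation}\label{commute}
g_{j+1}(t)=[g_j(g(t))]_t\qquad(j\geq0,\ t\geq0).
\end{equation}
The right side is defined because $\dist(x_t,x_{g_j(g(t))})\leq\epsilon+r/2$. For $j=0$ the claim is the definition. Assume it for $j$ and let $u=g(g_j(g(t)))$. On one hand, $[g_{j+1}(g(t))]_t$ is obtained from $u$ by two corrections of size at most $a/5$. On the other hand, $|g_{j+1}(t)-g_j(g(t))|\leq a/5$ and $g$ is $2$-Lipschitz, so $|g_{j+2}(t)-u|\leq3a/5$. Thus $[g_{j+1}(g(t))]_t$ and $g_{j+2}(t)$ differ by at most $a$. At both times the orbit of $x$ is in $\Sigma_{r_0}(x_t)$, so they are equal by \eqref{gap}. This proves \eqref{commute}.

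At $t=0$ we get $g_{j+1}(0)\leq g_j(\tau)+a$. By the intermediate value theorem, $g_j([0,\tau])+[0,a]$ contains $[g_j(0),g_{j+1}(0)]$, and these intervals cover $[0,\infty)$. By \eqref{inW}, the positive orbit of $x$ is contained in
\[
\phi_{[0,a]}\Bigl(\bigcup_{0\leq t\leq\tau}W_r(x_t)\Bigr),
\]
a compact subset of $\orb(x)$. The positive orbit is dense in $K$, so $K=\orb(x)$ is a compact orbit. This is a contradiction.

\emph{Step 4: a continuum.} Hence there are $j$ and $t$ with $\dist(x_t,x_{g_j(t)})>r/2$. Put $p=x_t$. By \eqref{chain} and \eqref{inW}, $W_r(p)$ contains a finite chain of diameter greater than $r/2$ whose steps are at most $\epsilon'$. Let $\epsilon\to0$ along a sequence such that the points $p$ converge to some $p_*$ and the chains converge in the Hausdorff distance. The limit is a connected subset of $W_r(p_*)$ of diameter at least $r/2$. It is uncountable, which is a contradiction.
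\end{proof}

\begin{teo}\label{main}
A continuous flow on a compact metric space $X$, with or without singular points, is positive Lipschitz separating if and only if $X$ is a finite union of periodic orbits and singular points.
\end{teo}

\begin{proof}
The direct part follows from Lemma \ref{spiral} and Proposition \ref{finite}, since a compact orbit of a flow is periodic or singular. For the converse take $\delta$ smaller than the distance between any two orbits.
\end{proof}

\section{Uncountable stable sets}

Here we show that in dimension greater than one the two orbits given by Theorem \ref{main} become uncountably many. We use two known results.

Blanchard, Host and Ruette \cite{BHR} proved the following. If $f$ is a homeomorphism of a compact metric space and $\mu$ is an ergodic measure of positive entropy, then for $\mu$-almost every $x$ there are uncountably many $y$ with $\dist(f^nx,f^ny)\to0$ as $n\to+\infty$.

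A flow is \emph{cw-expansive} if for every $\epsilon>0$ there is $\gamma>0$ with the following property. Let $A$ be a continuum and $x\in A$. For $y\in A$ let $h_y$ be a homeomorphism of $\R$ fixing $0$, with $h_x=\mathrm{id}$ and $y\mapsto h_y(t)$ continuous for each $t$. If $\{\phi_{h_y(t)}y:y\in A\}$ has diameter less than $\gamma$ for all $t\in\R$, then $A\subset\phi_{(-\epsilon,\epsilon)}x$. Arbieto, Cordeiro and Pacifico \cite[Theorem A]{ACP} proved that a cw-expansive flow on a compact metric space of topological dimension greater than $1$ has positive topological entropy.

\begin{lemma}\label{entropy}
If a flow has positive topological entropy, then for every $\delta$ some set $S_\delta(x)$ meets uncountably many orbits.
\end{lemma}

\begin{proof}
By the variational principle, $f=\phi_1$ has an ergodic measure $\mu$ of positive entropy. By \cite{BHR} and the ergodic theorem there is a point $x$ whose $\omega$-limit set under $f$ contains the support of $\mu$, and for which the set $Y=\{y:\dist(f^nx,f^ny)\to0\}$ is uncountable.

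Suppose $y,\phi_\tau y\in Y$ with $\tau\neq0$. Then $\phi_\tau$ fixes every point of the $\omega$-limit set of $x$. The iterates of $f$ are equicontinuous on the fixed set of $\phi_\tau$, so $\mu$ would have zero entropy. Hence different points of $Y$ lie in different orbits of the flow. Each $y\in Y$ satisfies $\dist(\phi_tx,\phi_ty)\to0$ as $t\to+\infty$. So there is $n$ such that $\phi_ny\in S_\delta(\phi_nx)$ for uncountably many $y\in Y$.
\end{proof}

\begin{teo}\label{dim}
Let $\phi$ be a flow without singular points on a compact metric space of topological dimension greater than $1$. For every $\delta\in(0,1)$ there is $x$ such that $S_\delta(x)$ meets uncountably many orbits.
\end{teo}

\begin{proof}
Suppose that this fails for some $\delta$, and take $K=X$. By Lemma \ref{clock} there is $r$ such that every $W_r(x)$ is countable. Given $\epsilon>0$, choose $\gamma\leq r_1$ such that $\dist(p,q)<\gamma$ implies $|s(p,q)|<\epsilon$ and $P_pq\in\Sigma_r(p)$. Let $A$, $x$ and $h_y$ be as in the definition of cw-expansiveness, with diameters less than $\gamma$. For $y\in A$ we have $P_xy\in W_r(x)$, with drift
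\[
\sigma(t)=h_y(t)-t+s(\phi_tx,\phi_{h_y(t)}y)-s(x,y).
\]
So $P_xA$ is connected, countable and contains $x$. Therefore $P_xA=\{x\}$ and $A\subset\phi_{(-\epsilon,\epsilon)}x$. The flow is cw-expansive, so it has positive entropy by \cite{ACP}. This contradicts Lemma \ref{entropy}.
\end{proof}

\section{Examples}\label{secex}

Two examples mark the limits of Theorem \ref{main}. The first, a standard one in the study of kinematic expansiveness \cite{Kin}, concerns the clocks.

\begin{ex}
On $[1,2]\times\R/\Z$ consider $\phi_t(c,\theta)=(c,\theta+ct)$. Let $x=(c,\theta)$ and $y=(c',\theta')$ satisfy $\dist(\phi_tx,\phi_{h(t)}y)<1/4$ for $t\geq0$, with $h$ continuous. Then $ct-c'h(t)$ is bounded, so $h(t)/t\to c/c'$. If
\[
\liminf_{t\to+\infty}|h(t)-t|/t=0,
\]
it follows that $x$ and $y$ are in the same orbit. So the bound $|h(t)-t|\leq\delta t$ given by Theorem \ref{main} cannot be replaced by any sublinear bound.
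\end{ex}

The second example concerns the number of orbits and the uniformity of $\delta$. It destroys asymptotic pairs by successive extensions, an idea also used in \cite{DL}.

\begin{prop}\label{pointwise}
There is a flow on a compact metric space, without compact orbits, such that:
\begin{enumerate}
\item for some $\delta$, every set $S_\delta(x)$ meets at most two orbits;
\item for every $x$ there is $\delta(x)$ with $S_{\delta(x)}(x)\subset\orb(x)$.
\end{enumerate}
Both properties persist if all continuous $h$ with $h(0)=0$ are allowed as clocks.
\end{prop}

\begin{proof}
Let $T$ be an irrational rotation of the circle. We construct zero-dimensional compact extensions $Y_n$ of $T$, all with the homeomorphism denoted by $f$, and points $p_n$ in different $T$-orbits. The fibers of $Y_n$ over the circle will have two points over the orbits of $p_1,\dots,p_n$ and one point elsewhere.

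Let $Y_1$ be the Sturmian subshift of $T$, with $p_1$ in its exceptional orbit. Recall that two points of $Y_1$ with the same nonnegative coordinates lie in the same fiber. Given $Y_n$, choose $p_{n+1}$ in a new orbit. Let $q\in Y_n$ be the point over $p_{n+1}$, and let $y^+,y^-$ be the points over $p_n$. Take an increasing sequence $m_i$ with $T^{m_i}p_n\to p_{n+1}$. Then $f^{m_i}y^\pm\to q$. Choose clopen sets $U_i\ni f^{m_i}y^+$ with diameters tending to $0$, disjoint from the compact set $\{q\}\cup\{f^{m_j}y^-:j\geq1\}$. The indicator function $\chi$ of $\bigcup_iU_i$ is locally constant off $q$. So
\[
Y_{n+1}=\bigl\{(y,\xi)\in Y_n\times\{0,1\}^\Z:\xi_m=\chi(f^my)\text{ whenever }f^my\neq q\bigr\}
\]
is compact, and it is invariant under the product of $f$ and the shift. Points in the orbit of $q$ have two lifts and all others have one. The lifts of $y^+$ and $y^-$ have different coordinates $\xi_{m_i}$ for every $i$.

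Let $(Y,f)$ be the inverse limit. Its fibers over the circle have at most two points. Let $c_1\colon Y\to\{0,1\}$ be the zero coordinate in $Y_1$, and let $c_{n+1}$ be the coordinate $\xi_0$ in $Y_{n+1}$. These functions are continuous. Points in different fibers are distinguished by $c_1\circ f^m$ for some $m\geq0$. The two points of a fiber over the orbit of $p_n$ are distinguished by $c_{n+1}\circ f^m$ for some $m\geq0$. Consider the condition
\begin{equation}\label{discrete}
\dist(f^my,f^my')\leq\eta\quad\text{for all }m\geq0.
\end{equation}
For some $\eta>0$ independent of $y$, it forces $y'$ to lie in the fiber of $y$. For some $\eta>0$ depending on $y$, it forces $y'=y$.

Let $\phi$ be the suspension of $f$ with return time $1$. It has no compact orbits. Write $x=\phi_uy$ with $y\in Y$ and $0\leq u<1$. Suppose that $\dist(\phi_tx,\phi_{h(t)}x')\leq\delta$ for $t\geq0$, with $h$ continuous and $h(0)=0$. Projecting to $\R/\Z$ we see that $|h(t)-t|$ is uniformly small if $\delta$ is small. Hence $\dist(\phi_tx,\phi_tx')$ is uniformly small for $t\geq-1$. Write $x'=\phi_{u'}y'$ with $y'\in Y$ and $u'$ near $u$. Taking $t=m-u$ we get \eqref{discrete}, with $\eta\to0$ as $\delta\to0$. Both properties follow.
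\end{proof}

This flow is one-dimensional, so the dimension hypothesis of Theorem \ref{dim} is also needed.

\section{Actions of $\R^k$}

We return to arbitrary $k$. The action need not be locally free.

\begin{df}
A unit vector $v$ is an \emph{expansive direction} if there are $\delta\in(0,1)$ and $L>0$, which may depend on $v$, such that $S^v_\delta(x)\subset\phi_{B_L}x$ for all $x\in X$.
\end{df}

\begin{teo}\label{rank}
Consider a continuous action of $\R^k$ on a compact metric space $X$. If all the vectors of some closed hemisphere are expansive directions, then $X$ is a finite union of compact orbits.
\end{teo}

\begin{proof}
Take $E$ to be this hemisphere. Let $K$ be minimal and $v\in E$, with constants $\delta$ and $L$. By Lemma \ref{clock}, for small $r$ every pair $(x,y)$ that is $r$-close on $H_v$ has $y\in\phi_{B_L}x$. By Lemma \ref{bounded}, it is diagonal if $r$ is small enough. So $K$ is transversally expansive, and Proposition \ref{finite} applies.
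\end{proof}

An open hemisphere is not enough. Let $\Psi$ be the suspension of the full shift on two symbols, which is expansive in the sense of Bowen and Walters \cite{BW}, and put $\phi_{(t_1,t_2)}=\Psi_{t_2}$. If $v=(v_1,v_2)$ has $v_1>0$, the boundary line of $H_v$ is parameterized by $t_2\in\R$. Restricting a clock to this line and using the expansiveness of $\Psi$, we see that $v$ is an expansive direction. Yet the action has infinitely many orbits.

For $k=1$, Theorem \ref{main} says that $\phi_{B_L}x$ can be replaced by $\orb(x)$ in Theorem \ref{rank}. For $k\geq2$ we have not proved this. The proof of Lemma \ref{spiral} needs the map $g$ to send the half-line into itself, and the corresponding map need not preserve a half-space.

\end{document}
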